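\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nop}{\mathbf{N}}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharpening H\"older's inequality without Bellman functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two sharp Pythagorean inequalities in~$L^p$,
$p>2$, due to Hedenmalm, Stolyarov, Vasyunin, and Zatitskiy. Both come from
one elementary inequality for a pair of complex numbers, applied with its
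arguments in the two possible orders.
\end{abstract}

\section{Introduction}

\subsection{The Pythagorean theorem by expanding a square}

Any two vectors in a Hilbert space satisfy
\begin{equation}\label{Square}
\|u-v\|^2=\|u\|^2+\|v\|^2-2\re\langle u,v\rangle.
\end{equation}
Let $\|e\|=1$ and $\alpha=\langle f,e\rangle$. With $u=f$ and $v=\alpha e$,
this becomes the Pythagorean theorem $\|f-\alpha e\|^2=\|f\|^2-|\alpha|^2$.
We are going to repeat this computation in~$L^p$. The substitute
for~\eqref{Square} is not symmetric in $u$ and $v$, so the pairs
$(f,\alpha e)$ and $(\alpha e,f)$ will lead to two different inequalities.

\subsection{Two improvements of H\"older's inequality}

From now on, $2<p<\infty$ and $q=p/(p-1)$. Let $(X,\mu)$ be any measure space
that contains two disjoint sets of finite positive measure; atoms are allowed.
We write $\|\cdot\|$ for the norm of the complex space $L^p=L^p(X,\mu)$ and put
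\[
\langle f,g\rangle=\int_X f\bar g\,\diff\mu,\qquad \Nop(z)=|z|^{p-2}z.
\]
The map $\Nop$ is a multiplicative bijection of $\mathbb{C}$, and it acts on
functions pointwise. Hedenmalm, Stolyarov, Vasyunin, and
Zatitskiy~\cite{HSVZ} studied the inequalities
\begin{align}
|\langle f,\Nop(e)\rangle|^p+c\inf_{\alpha\in\mathbb{C}}\|f-\alpha e\|^p
&\le\|f\|^p,\label{HoldC}\\
|\langle \Nop(f),e\rangle|^q+d\inf_{\alpha\in\mathbb{C}}\|f-\alpha e\|^p
&\le\|f\|^p,\label{HoldD}
\end{align}
where $f,e\in L^p$ and $\|e\|=1$. For $c=d=0$, each of them is H\"older's
inequality.

\begin{defn}
As in~\cite{HSVZ}, we write $c^\star_{p,p}$ and $d^\star_{p,p}$ for the
greatest $c$ and $d$ with which \eqref{HoldC} and~\eqref{HoldD} hold for all
such $f$ and $e$.
\end{defn}

Let $s_0$ be the positive root of the equation
\begin{equation}\label{eqs0}
(p-1)s^{p-2}+(p-2)s^{p-1}=1.
\end{equation}
It exists and is unique, since the left-hand side increases from $0$ to
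$\infty$. Put
\[
\kappa=(p-1)\Big(\frac{s_0}{1+s_0}\Big)^{p-2}.
\]
We will prove the two main results of~\cite{HSVZ} (Theorems 1.6 and 1.7 there).

\begin{thm}\label{Cthm}
For $2<p<\infty$, we have $c^\star_{p,p}=\kappa$.
\end{thm}

\begin{thm}\label{Dthm}
For $2<p<\infty$, we have
$d^\star_{p,p}=\dfrac{\kappa}{p-1}=\Big(\dfrac{s_0}{1+s_0}\Big)^{p-2}$.
\end{thm}

The argument gives a little more: in each inequality, the infimum may be
replaced by the value at an explicit~$\alpha$. Combined with an embedding
theorem of Hein\"avaara~\cite{Hein}, it also yields a version for Schatten
norms, of the kind asked for in~\cite[Remark~1.9(b)]{HSVZ}.

\begin{cor}\label{Schatten}
Let $n\ge2$. Theorems~\textup{\ref{Cthm}} and~\textup{\ref{Dthm}} remain true
for complex $n\times n$ matrices, with
\[
\|f\|^p=\tr(f^*f)^{p/2},\qquad \langle f,g\rangle=\tr(fg^*),\qquad
\Nop(f)=f(f^*f)^{(p-2)/2}.
\]
\end{cor}

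\begin{rem}
(a) The only earlier proof of Theorems~\ref{Cthm} and~\ref{Dthm} known to us is
the original one. It determines two Bellman functions of four variables,
solves an extremal problem for each, and then passes from real to complex
functions by two further arguments. We need none of these steps. On the other
hand, the Bellman functions also describe the inequalities in which the norms
are raised to a power $r\ne p$, and we do not treat those.

\noindent (b) For non-negative $f$ and $e$, Sinnamon~\cite[Theorem~1.1]{Sin}
proved~\eqref{HoldC} with $c=1$ and with the same $\alpha$ that we use in
Section~\ref{s3}. Carlen, Frank, and Lieb~\cite[Theorem~3.1]{CFL} derived
remainder terms in H\"older's inequality from uniform convexity, and noted
that the duality map may be applied to either function. Carlen~\cite{Car} did
the same for matrices. Our proof follows this general idea, with a form of
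uniform convexity that loses nothing in~\eqref{HoldC} and~\eqref{HoldD}.
Other stability estimates for H\"older's inequality may be found
in~\cite{Ald} and~\cite{LL}.
\end{rem}

\subsection{The Taylor remainder}

\begin{defn}
For $z,w\in\mathbb{C}$, let
\[
D(z,w)=|z|^p+(p-1)|w|^p-p|w|^{p-2}\re(z\bar w).
\]
\end{defn}

This is the difference between $|z|^p$ and its first order Taylor polynomial
at~$w$, also known as the Bregman divergence of $|\cdot|^p$.

\begin{prop}\label{Pointwise}
For all $z,w\in\mathbb{C}$, we have $D(z,w)\ge\kappa|z-w|^p$. Equality holds
when $w=-s_0z$.
\end{prop}

Integration over an arbitrary measure space gives the promised substitute
for~\eqref{Square}:
\begin{equation}\label{Main}
\kappa\|u-v\|^p\le\|u\|^p+(p-1)\|v\|^p-p\re\langle u,\Nop(v)\rangle,
\qquad u,v\in L^p.
\end{equation}

Proposition~\ref{Pointwise} is not new. Frank and Seiringer~\cite[(2.13)]{FS}
state it for complex vectors, and its constant appeared earlier in the
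geometry of~$L^p$; see Xu~\cite{Xu}, and see~\cite{GGM} and~\cite{YZ} for
recent treatments and further references. Our contribution is the observation
that it implies both theorems, including their sharpness. We prove the
proposition in full, so the proofs of the theorems rest on no cited result.

\paragraph{Organization of the paper.} Section~\ref{s2} contains the proof of
Proposition~\ref{Pointwise} and a family of test functions.
Theorems~\ref{Cthm} and~\ref{Dthm} are proved in Sections~\ref{s3}
and~\ref{s4}. Section~\ref{s5} deals with matrices.

\section{The pointwise inequality and the test functions}\label{s2}

\subsection{Proof of Proposition~\ref{Pointwise}}

The inequality is clear if $z=w$, and also if $z=0$, because $\kappa<p-1$. By
homogeneity, we may therefore assume that $|z|=1$, $|w|=s$, and $|z-w|=t$,
where $0<t\le1+s$. Since $2\re(z\bar w)=1+s^2-t^2$, we have
\[
\frac{D(z,w)}{|z-w|^p}
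=\frac p2\Big(\frac2p+\frac{p-2}{p}\,s^p-s^{p-2}\Big)\frac1{t^p}
+\frac p2\Big(\frac st\Big)^{p-2}.
\]
The first bracket is non-negative by the weighted AM--GM inequality. Hence,
for fixed $s$, the right-hand side is smallest at $t=1+s$, that is, at
$w=-sz$. Its value there is
\[
Q(s)=\frac{1+ps^{p-1}+(p-1)s^p}{(1+s)^p}.
\]
We differentiate:
\[
Q'(s)=p\,\frac{(p-1)s^{p-2}+(p-2)s^{p-1}-1}{(1+s)^{p+1}}.
\]
By~\eqref{eqs0}, the function $Q$ decreases on $[0,s_0]$ and increases on
$[s_0,\infty)$. At the critical point $s_0$, it equals the ratio of the
derivatives of its numerator and denominator. Thus,
\[
\frac{D(z,w)}{|z-w|^p}\ge Q(s)\ge Q(s_0)
=\frac{p(p-1)s_0^{p-2}(1+s_0)}{p(1+s_0)^{p-1}}=\kappa,
\]
with equality throughout when $w=-s_0z$.\qed

\subsection{Test functions}\label{s22}

Fix a real number $z\ne1$ and disjoint sets $A,B\subset X$ of finite positive
measure. For $0<\eps<1$, put
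\[
e=a\chi_A+b\chi_B,\qquad f=za\chi_A+b\chi_B,
\]
where $a,b>0$ are defined by $a^p\mu(A)=\eps$ and $b^p\mu(B)=1-\eps$. Then
$\|e\|=1$ and
\begin{equation}\label{Moments}
\begin{gathered}
\|f\|^p=1+\eps(|z|^p-1),\\
\langle f,\Nop(e)\rangle=1+\eps(z-1),\qquad
\langle\Nop(f),e\rangle=1+\eps(\Nop(z)-1).
\end{gathered}
\end{equation}
For each $\alpha\in\mathbb{C}$, we have
$\|f-\alpha e\|^p=\eps|z-\alpha|^p+(1-\eps)|1-\alpha|^p$, whence
\[
|z-1|\le|z-\alpha|+|1-\alpha|
\le\big(\eps^{-1/p}+(1-\eps)^{-1/p}\big)\|f-\alpha e\|.
\]
Consequently,
\begin{equation}\label{Distance}
\inf_{\alpha\in\mathbb{C}}\|f-\alpha e\|^p\ge\eps|z-1|^p(1+o(1)),
\qquad\eps\to0.
\end{equation}

\begin{rem}
The same function $Q$ is minimized at the end of~\cite[Section~4]{HSVZ}, where
it arises from the Bellman function. Perturbations on a small set are used
in~\cite[Lemma~1.4]{HSVZ}. In~\cite{YZ}, they are combined with the equality
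case of Proposition~\ref{Pointwise} to study the Poincar\'e inequality.
\end{rem}

\section{The computation of $c^\star_{p,p}$}\label{s3}

Let $f,e\in L^p$ with $\|e\|=1$, and put $\alpha=\langle f,\Nop(e)\rangle$. Then
$\langle f,\Nop(\alpha e)\rangle=\alpha\overline{\Nop(\alpha)}=|\alpha|^p$. We
apply~\eqref{Main} with $u=f$ and $v=\alpha e$:
\[
\kappa\|f-\alpha e\|^p\le\|f\|^p+(p-1)|\alpha|^p-p|\alpha|^p
=\|f\|^p-|\langle f,\Nop(e)\rangle|^p.
\]
So, \eqref{HoldC} holds with $c=\kappa$.

Conversely, suppose that~\eqref{HoldC} holds with some $c>0$.
By~\eqref{Moments}, the test functions satisfy
\[
\|f\|^p-|\langle f,\Nop(e)\rangle|^p
=\eps\big(|z|^p-1-p(z-1)\big)+O(\eps^2)=\eps D(z,1)+O(\eps^2).
\]
We insert this and~\eqref{Distance} into~\eqref{HoldC}, divide by $\eps$, and
let $\eps\to0$. The result is $c|z-1|^p\le D(z,1)$. For $z=-1/s_0$, the
right-hand side equals $\kappa|z-1|^p$ by Proposition~\ref{Pointwise}. Hence
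$c\le\kappa$, and Theorem~\ref{Cthm} is proved.\qed

\section{The computation of $d^\star_{p,p}$}\label{s4}

Let $f,e\in L^p$ with $\|e\|=1$. This time, define $\alpha$ by
$\Nop(\alpha)=\langle\Nop(f),e\rangle$. Then
\[
\langle\alpha e,\Nop(f)\rangle=\alpha\overline{\Nop(\alpha)}=|\alpha|^p
=|\langle\Nop(f),e\rangle|^q.
\]
We apply~\eqref{Main} in the opposite order, with $u=\alpha e$ and $v=f$:
\[
\kappa\|f-\alpha e\|^p\le|\alpha|^p+(p-1)\|f\|^p-p|\alpha|^p
=(p-1)\big(\|f\|^p-|\langle\Nop(f),e\rangle|^q\big).
\]
So, \eqref{HoldD} holds with $d=\kappa/(p-1)$.

Conversely, suppose that~\eqref{HoldD} holds with some $d>0$.
By~\eqref{Moments}, the test functions satisfy
\[
\|f\|^p-|\langle\Nop(f),e\rangle|^q
=\eps\big(|z|^p-1-q(\Nop(z)-1)\big)+O(\eps^2)
=\frac{\eps D(1,z)}{p-1}+O(\eps^2).
\]
As before, \eqref{Distance} leads to $(p-1)d\,|z-1|^p\le D(1,z)$. For $z=-s_0$,
the right-hand side equals $\kappa|z-1|^p$. Hence $d\le\kappa/(p-1)$, and
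Theorem~\ref{Dthm} is proved.\qed

\section{Proof of Corollary~\ref{Schatten}}\label{s5}

We use the following theorem of Hein\"avaara~\cite[Section~1]{Hein}:
\emph{the real linear span of any two complex $n\times n$ matrices, equipped
with the Schatten $p$-norm, is linearly isometric to a subspace of $L^p(\nu)$
for some positive measure~$\nu$.}

For matrices as well as for functions, $\langle v,\Nop(v)\rangle=\|v\|^p$, and
the derivative of $\|v+th\|^p$ with respect to the real variable $t$ at zero
is $p\re\langle h,\Nop(v)\rangle$. In both settings, then,
inequality~\eqref{Main} with $u=v+h$ reads
\[
\kappa\|h\|^p\le\|v+h\|^p-\|v\|^p
-\frac{\diff}{\diff t}\Big|_{t=0}\|v+th\|^p.
\]
Only norms of real linear combinations of $v$ and $h$ occur here, so the
theorem just quoted transfers~\eqref{Main} to matrices. Since
$\Nop(\alpha e)=\Nop(\alpha)\Nop(e)$ for a scalar $\alpha$ and a matrix~$e$, the
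first paragraphs of Sections~\ref{s3} and~\ref{s4} apply without change. They
give \eqref{HoldC} and~\eqref{HoldD} with $c=\kappa$ and $d=\kappa/(p-1)$.
These constants are already optimal for diagonal matrices, by
Theorems~\ref{Cthm} and~\ref{Dthm} for the counting measure on $n$ points.\qed

\end{document}
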